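\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bU}{\mathbb U}
\newcommand{\bV}{\mathbb V}
\newcommand{\Hc}{\mathbb H_{\mathrm c}}
\newcommand{\Hh}{\mathbb H_{\mathrm h}}
\newcommand{\Pc}{P_{\mathrm c}}
\newcommand{\ph}{\pi_{\mathrm h}}
\newcommand{\Mc}{\mathcal M_{\mathrm c}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\obu}{\overline{\mathbf u}}
\newcommand{\oM}{\overline M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
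\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sK}{\mathsf K}
\newcommand{\se}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\jv}{\langle v\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Optimal regularity of center manifolds]{Optimal regularity of center manifolds for degenerate evolution equations and the steady Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pogan and Zumbrun constructed, for each finite $k$, a $C^k$ center manifold for degenerate equations $A\bu'=Q(\bu)$ such as the steady hard-sphere Boltzmann equation. We prove their theorem under weaker hypotheses and on a neighborhood of radius $c/k$. We then show that this is best possible for Boltzmann's equation. For hard spheres, at every characteristic Maxwellian, the largest radius of a $C^k$ center manifold has exact order $1/k$; in particular, there is no $C^\infty$ center manifold. For the kernels $|\xi-\xi_*|^\gamma$ with $0\le\gamma<1$, there is not even a $C^1$ center manifold.
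\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines the size and smoothness of center manifolds for steady kinetic equations
\begin{equation}\label{eq}
A\bu'=Q(\bu)
\end{equation}
on a real Hilbert space $\bH$, near an equilibrium $\obu$. The operator $A$ need not be invertible or have a sign, so the Cauchy problem is in general ill posed. We work under the following assumptions.

\smallskip
\noindent{\bf Hypothesis (H1)}
\begin{enumerate}
\item[(i)] $A$ is bounded and self-adjoint.
\item[(ii)] $Q$ is a $C^2$ map, with bounded derivatives, from a ball $\mathbb B$ centered at $\obu$ into a closed subspace $\bV$. The space $\bU:=\bV^\perp$ is finite dimensional, and $\bU\cap\ker A=\{0\}$.
\end{enumerate}

\noindent{\bf Hypothesis (H2)}
\begin{enumerate}
\item[(i)] $Q(\obu)=0$, and $L:=Q'(\obu)$ vanishes on $\bU$.
\item[(ii)] There is $\delta>0$ with $\langle Lw,w\rangle\le-\delta\|w\|^2$ for $w\in\bV$.
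\end{enumerate}
Pogan and Zumbrun \cite{PZ} assume in addition that $A$ is one-to-one, $L$ is self-adjoint and $Q$ is quadratic.

\begin{example}\label{ex}
For $0\le\gamma\le1$, consider the steady Boltzmann equation
\begin{equation}\label{boltz}
\xi_1f_x=\int_{\R^3}\int_{S^2}|\xi-\xi_*|^\gamma\big(f(\xi')f(\xi_*')-f(\xi)f(\xi_*)\big)\,d\sigma\,d\xi_*,
\end{equation}
where $d\sigma$ is the uniform probability measure and $\xi',\xi_*'=\frac12(\xi+\xi_*\pm|\xi-\xi_*|\sigma)$. Hard spheres correspond to $\gamma=1$. Let $\obu=\oM$ be a Maxwellian. Division by $\langle\xi\rangle^\gamma$ puts \eqref{boltz} in the form \eqref{eq}, with
\[
\bH=L^2(\langle\xi\rangle^\gamma\oM^{-1}d\xi),\qquad A=\xi_1\langle\xi\rangle^{-\gamma},\qquad \bU=\oM\operatorname{span}\{1,\xi,|\xi|^2\};
\]
see \cite{MZ} and Section \ref{s:large}. For $\gamma=1$, (H1) and (H2) hold. For $\gamma<1$ they hold except that $A$ is unbounded.
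\end{example}

\subsection{Case structure}
Let $E=L|_\bV$ and $\bU_0=\{a\in\bU:Aa\in\bV\}$, and set
\begin{equation}\label{spaces}
\Hc=\bU\oplus E^{-1}A\bU_0,\qquad \Hc^*=\bU\oplus (E^*)^{-1}A\bU_0,\qquad \Hh=(A\Hc^*)^\perp.
\end{equation}
Then $\bH=\Hc\oplus\Hh$ (Lemma \ref{l:split}); these are the center and hyperbolic subspaces. The equilibrium is \emph{characteristic} if $\bU_0\ne\{0\}$. A Maxwellian is characteristic exactly when the first component of its mean velocity is zero or sonic. Weak shocks bifurcate from the sonic ones.

A \emph{weak solution} is a bounded measurable function with $(A\bu)'=Q(\bu)$ in distributions.

\begin{definition}\label{d:cm}
Let $k\ge1$ and $r>0$. A \emph{$C^k$ center manifold of radius $r$} is a graph $\Mc=\{\obu+z+\Psi(z):z\in\Omega\}$, where $0\in\Omega\subset\Hc$ is open, $\Psi\in C^k(\Omega,\Hh)$, $\Psi(0)=0$ and $\Psi'(0)=0$, such that:
\begin{enumerate}
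\item[(a)] $\Mc$ is locally invariant: for each $z\in\Omega$ there is $F(z)\in\Hc$ with
\begin{equation}\label{inv}
A(I+\Psi'(z))F(z)=Q(\obu+z+\Psi(z));
\end{equation}
\item[(b)] every weak solution on $\R$ with $\|\bu-\obu\|_{L^\infty}<r$ has a $C^1$ representative with values in $\Mc$.
\end{enumerate}
\end{definition}

\subsection{Main results}
The main theorem of \cite{PZ} gives, for each $k$, a $C^k$ center manifold on an unspecified neighborhood. Its proof divides an exponential weight by at least two for each derivative, and uses a Volterra operator whose norm is of the order of the reciprocal of that weight. The radius it yields is thus exponentially small in $k$. Our first result is the following.

\begin{theorem}\label{t:exist}
Assume (H1) and (H2). There are $c,\alpha>0$, depending only on $A$, $L$, $\mathbb B$ and $\sup\|Q''\|$, with the following property. If $k\ge1$ and $Q$ has bounded continuous derivatives up to order $k+1$, then \eqref{eq} has a $C^k$ center manifold $\Mc$ of radius $c/k$.

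Moreover, every weak solution on $(0,\infty)$ with $\|\bu-\obu\|_{L^\infty}<c/k$ differs, for large $x$, by $O(e^{-\alpha x/2})$ from a solution lying in $\Mc$.
\end{theorem}

\subsubsection{Boltzmann's equation}
One would like to take $k=\infty$, and to allow unbounded $A$ so as to cover other kernels. Both are impossible.

\begin{theorem}\label{t:hard}
Let $\gamma=1$ and let $\oM$ be characteristic. There are $C_*$ and $k_0$ such that, for $k\ge k_0$, equation \eqref{boltz} has no $C^k$ center manifold of radius $C_*/k$.
\end{theorem}

\begin{corollary}\label{c:main}
For hard spheres, a $C^\infty$ center manifold exists at $\oM$ if and only if $\oM$ is noncharacteristic. In the characteristic case, the supremum $r_k$ of the radii of $C^k$ center manifolds satisfies $c/k\le r_k\le C_*/k$ for $k\ge k_0$.
\end{corollary}

For $\gamma<1$, the elements of $\Hc$ are $\oM$ times functions of polynomial growth, by Lemma \ref{l:comp}(ii). So $\Hc\subset\operatorname{dom}A$, and \eqref{spaces} and Definition \ref{d:cm} still make sense.

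\begin{theorem}\label{t:soft}
Let $0\le\gamma<1$ and let $\oM$ be characteristic. Then \eqref{boltz} has no $C^1$ center manifold of any radius.
\end{theorem}

The proofs of Theorems \ref{t:hard} and \ref{t:soft} use property (b) only for constant solutions.

\subsection{Discussion and open problems}
Invariant manifolds for steady hard-sphere flows were studied by Liu and Yu \cite{LY}, and in the present setting in \cite{PZ}. Zumbrun \cite{Z} proved an $H^1$ exponential approximation property, and observed that the hyperbolic solution operator is bounded on $L^p$ for $1<p<\infty$. Nazarov and Zumbrun \cite{NZ} proved that small weak solutions are smooth; we borrow their use of difference quotients. Our construction follows the $L^p$ approach of Mielke \cite{Mi} and the scale-of-spaces method of Vanderbauwhede and van Gils \cite{VG}. We fix the weight and let $p$ vary, so that $k$ derivatives cost one operator norm of size $O(k)$.

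In finite dimensions the radius $c/k$ is classical, and van Strien \cite{vS} gave an example without a $C^\infty$ center manifold; see also \cite{Si,KS}. The cause is that a multiple of a small eigenvalue at a nearby equilibrium meets the hyperbolic spectrum. Kogelbauer \cite{Ko} found resonances with essential spectrum in a time-dependent BGK model. For \eqref{boltz} the resonant spectrum is continuous and the coefficients are not explicit, so the task is to prove that the resonances are really excited. We show that a smooth manifold forces certain Taylor coefficients to continue analytically through the continuous spectrum. Subharmonicity then bounds their growth in velocity, and positivity of the gain term contradicts this bound.

We do not know whether $kr_k$ converges, or whether a merely continuous center manifold exists for $\gamma<1$. Soft potentials and kernels without cutoff are not treated.

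\medskip
{\bf Notation.} We write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\omega=v/|v|$ and $B_R=\{|v|\le R\}$. Positive constants $c,C$ may change from line to line. Spaces are complexified when needed, and pointwise statements about measurable functions hold almost everywhere.

\section{Linearized equations}\label{s:lin}

In this section and the next we assume (H1) and (H2). We first decouple the equation
\begin{equation}\label{lin}
(A\bw)'=L\bw+f.
\end{equation}
Define $J$ on $\Hc$ by $J(a+E^{-1}Aa_0)=a_0$ for $a\in\bU$, $a_0\in\bU_0$. Then $J^2=0$ and $L=AJ$ on $\Hc$. Let $\ph$ be the orthogonal projection onto $\Hh$, and put $\Gamma_0=\ph A|_{\Hh}$, $E_0=\ph L|_{\Hh}$.

\begin{lemma}\label{l:split}
For each $f\in\bH$ there is a unique $\Pi f\in\Hc$ with $f-A\Pi f\perp\Hc^*$. Furthermore:
\begin{enumerate}
\item[(i)] $\Pc:=\Pi A$ is a projection onto $\Hc$ with kernel $\Hh$, $\Pi L=J\Pc$, and $J\Pi=0$ on $\bV$;
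\item[(ii)] $\Gamma_0$ is self-adjoint, and $\langle E_0w,w\rangle\le-\delta_0\|w\|^2$ on $\Hh$ for some $\delta_0>0$;
\item[(iii)] with $\bw=z+w\in\Hc\oplus\Hh$, equation \eqref{lin} is equivalent to
\begin{equation}\label{canon}
z'=Jz+\Pi f,\qquad(\Gamma_0w)'=E_0w+g,\qquad g:=\ph(f-A\Pi f).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde E$ be $E$ or $E^*$, and suppose that $z=a+\tilde E^{-1}Aa_0$ satisfies $Az\perp\Hc^*$. Testing with $a_0$ gives $\langle\tilde E^{-1}Aa_0,Aa_0\rangle=0$, so $Aa_0=0$ and $a_0=0$. Testing with $\bU$ gives $a\in\bU_0$, and testing with $(E^*)^{-1}Aa$ gives $a=0$. Thus $\langle A\cdot,\cdot\rangle$ is nondegenerate on $\Hc\times\Hc^*$ and on $\Hc^*\times\Hc^*$.

The first nondegeneracy defines $\Pi$ and gives the assertion on $\Pc$. Since $L^*\Hc^*\subset A\bU_0\perp\Hh$, we have $\Pi L=0$ on $\Hh$, so $\Pi L=J\Pc$. As $\bV=L\bH$ and $J^2=0$, (i) follows. If $w\in\Hh$ has orthogonal projection $w_\bV$ on $\bV$, then $w=(I-\Pc)w_\bV$, which gives (ii). By the second nondegeneracy, $\ker\Pi\cap\ker\ph=\{0\}$. Applying $\Pi$ and $\ph$ to \eqref{lin} gives (iii).
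\end{proof}

In particular, \eqref{inv} forces $F(z)=\Pi Q(\obu+z+\Psi(z))$, so $F\in C^k$, and (a) says that through each point of $\Mc$ there passes a solution lying locally in $\Mc$. The construction of $\Pi$, assertion (i) and this formula for $F$ remain valid in Example \ref{ex} with $\gamma<1$, because $A\Hc^*\subset\bH$.

\subsection{Inhomogeneous equations}
Fix $\alpha>0$ with $\alpha\|\Gamma_0\|\le\delta_0/2$, and let
\[
X_p=L^p(\R,e^{-2\alpha|x|}dx;\bH),\qquad X^+=L^2(\R,e^{2\alpha x}dx;\bH)\subset X_2.
\]
We use Mikhlin's theorem for operators on a Hilbert space \cite[Theorem 6.1.6 and its proof]{BL}: if $\|m(\tau)\|+\|\tau m'(\tau)\|\le C_1$ on $\R$, then the Fourier multiplier $m(D)$ has weak type $(1,1)$ and strong type $(2,2)$ with constants $O(C_1)$. By interpolation and duality, its norm on $L^p$ is $O(C_1p)$ for $p\ge2$.

\begin{lemma}\label{l:K}
\textup{(i)} For $z\in\Hc$ and $\bV$-valued $f\in X_2$, equation \eqref{lin} has a unique solution $\bw\in X_2$ with $(\Pc\bw)(0)=z$. It has the form $e^{xJ}z+\cK f$, and
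\begin{equation}\label{Kp}
\|\cK f\|_{X_p}\le Cp\|f\|_{X_p},\qquad2\le p<\infty.
\end{equation}
\textup{(ii)} For $f\in X^+$ there is a unique solution $\bw\in X^+$, and $\|\bw\|_{X^+}\le C\|f\|_{X^+}$.
\end{lemma}

\begin{proof}
Suppose $w\in X_2$ and $(\Gamma_0w)'=E_0w$. After mollifying we may assume $w'\in X_2$. Testing with $e^{-2\alpha|x|}w$ gives $\delta_0\|w\|_{X_2}^2\le\alpha\|\Gamma_0\|\|w\|_{X_2}^2$, so $w=0$. This proves both uniqueness statements.

Put $\beta=2\alpha/p\le\alpha$, so that $\|f\|_{X_p}=\|e^{-\beta|x|}f\|_{L^p}$. Since $J\Pi f=0$, the center part of $\cK f$ is $\int_0^x\Pi f$. By Young's inequality its norm is at most $C\beta^{-1}\|f\|_{X_p}$. The symbols $m_\pm(\tau)=((i\tau\pm\beta)\Gamma_0-E_0)^{-1}$ are bounded by $2/\delta_0$. Hence $\tau\Gamma_0m_\pm$ and $\tau m_\pm'=-im_\pm\tau\Gamma_0m_\pm$ are bounded, uniformly in $\beta$. The function
\[
w=e^{\beta x}m_+(D)\big(e^{-\beta x}1_{x>0}\,g\big)+e^{-\beta x}m_-(D)\big(e^{\beta x}1_{x<0}\,g\big)
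\]
solves the second equation of \eqref{canon} and has norm at most $Cp\|g\|_{X_p}$. This proves (i). For (ii), take $\beta=\alpha$, $w=e^{-\alpha x}m_-(D)(e^{\alpha x}g)$ and $z(x)=-\int_x^\infty e^{(x-y)J}\Pi f(y)\,dy$.
\end{proof}

\section{Center manifold construction}\label{s:cm}

This section proves Theorem \ref{t:exist}.

\subsection{Existence of a family of solutions}
Let $\chi_0\in C_0^\infty(-4,4)$ equal $1$ on $[0,1]$, and set
\[
N_\eps(\bw)=\chi_0(\|\bw\|^2/\eps^2)\big(Q(\obu+\bw)-L\bw\big)\in\bV.
\]
For small $\eps$, this map has bounded continuous derivatives of orders $0,\dots,k+1$ on $\bH$, and $\|N_\eps'\|\le C\eps$ with $C$ independent of $k$. Take $p_*=2k+4$ and $\eps=c/k$. By \eqref{Kp}, if $c$ is small then
\begin{equation}\label{contr}
\|\cK\|_{X_p\to X_p}\sup\|N_\eps'\|\le\tfrac12,\qquad2\le p\le p_*.
\end{equation}
Thus the solutions in $X_2$ of the truncated equation
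\begin{equation}\label{trunc}
(A\bw)'=L\bw+N_\eps(\bw)
\end{equation}
are exactly the unique fixed points $W=W(\cdot\,;z)$ of
\begin{equation}\label{fix}
W=e^{xJ}z+\cK N_\eps(W),\qquad z\in\Hc.
\end{equation}
The map $z\mapsto W(\cdot\,;z)\in X_2$ is Lipschitz, with a constant independent of $k$. It is of class $C^{k+1}$ by Lemma \ref{l:app}.

\subsection{$C^k$ smoothness of the center manifold}
We must take the trace of $W$ at $x=0$. The function $\zeta(t)=\Pc W(t;z)$ solves $\zeta'=J\zeta+\Pi N_\eps(W)$, so it is locally Lipschitz. By uniqueness,
\begin{equation}\label{shift}
W(\cdot+t;z)=W(\cdot\,;\zeta(t)).
\end{equation}
Hence the difference quotients of $W$ in $x$ are bounded in $X_2$, and $W\in H^1_{\rm loc}$. We may therefore define
\[
\Psi(z)=W(0;z)-z\in\Hh,\qquad F(z)=\zeta'(0)=Jz+\Pi N_\eps(z+\Psi(z)).
\]
Differentiating \eqref{shift} gives $\partial_xW=(D_zW)F(z)$. Since $W(0)=\int_0^1(W-(1-x)\partial_xW)\,dx$, the vector $y=z+\Psi(z)$ satisfies
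\begin{equation}\label{trace}
y=\int_0^1W(x;z)\,dx-\Big(\int_0^1(1-x)D_zW(x;z)\,dx\Big)\big(Jz+\Pi N_\eps(y)\big).
\end{equation}
Both integrals are $C^k$ in $z$, and the second is bounded independently of $k$. For small $c$ the right side is a uniform contraction in $y$, so $\Psi\in C^k$. At $z=0$ we have $W=0$ and $D_zW=I+xJ$. Then \eqref{trace} gives $\Psi(0)=0$ and $\Psi'(0)=0$.

\subsection{Invariance and exponential approximation}
By \eqref{shift}, $W(x;z)=\zeta(x)+\Psi(\zeta(x))$, which is a $C^1$ solution of \eqref{trunc}. Let $\Omega=\{z:\|z+\Psi(z)\|<\eps\}$. Evaluating \eqref{trunc} at $x=0$ gives \eqref{inv} on $\Omega$. If $\bu$ is a weak solution on $\R$ with $\|\bu-\obu\|_{L^\infty}<\eps$, then $\bu-\obu$ solves \eqref{trunc} in $X_2$, so it equals some $W(\cdot\,;z)$. This is (b).

Now let $\bw=\bu-\obu$ be such a solution on $(0,\infty)$ only. Let $\chi$ be smooth, zero for $x<1$ and one for $x>2$. By Lemma \ref{l:K}(ii) and contraction, there is $V\in X^+$ with
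\[
(AV)'=LV+N_\eps(\chi\bw+V)-\chi N_\eps(\bw)-\chi'A\bw.
\]
Then $\chi\bw+V$ solves \eqref{trunc} in $X_2$, so it equals some $W=W(\cdot\,;z)$, and $\|W-\bw\|_{L^2(y,y+1)}\le Ce^{-\alpha y}$ for $y\ge2$.

Both $\bw$ and $W$ are bounded in $H^1(y,y+1)$ as $y\to\infty$. Indeed, let $d$ be the difference between either function and its translate by $t$, and let $\vartheta$ be a bump function equal to one on $[y,y+1]$. By \eqref{trunc}, $\|\vartheta'Ad\|_{L^2}\le C|t|$, and
\[
(A\vartheta d)'=L\vartheta d+\vartheta'Ad+O(\eps\|\vartheta d\|).
\]
Lemma \ref{l:K}(ii) gives $\|\vartheta d\|_{L^2}\le C|t|$, uniformly in $y$. Interpolating, $\|W(x)-\bw(x)\|\le Ce^{-\alpha x/2}$. In particular $\|W(x)\|<\eps$ for large $x$, and there $\obu+W$ is a solution in $\Mc$. Theorem \ref{t:exist} is proved.\qed

\section{The collision operator at large velocities}\label{s:large}

From now on we consider \eqref{boltz} at a characteristic Maxwellian. Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $M_{\theta,u}(\xi)=\theta^{-3}M(\xi/\theta-ue_1)$. By scaling, reflection and tangential translation, we may assume that $\oM=M_{1,u_0}$ with $u_0\in\{0,\sqrt{5/3}\}$. For $g\in\bH$ put
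\[
(\iota_{\theta,u}g)(v)=(g/M_{\theta,u})(\xi),\qquad \xi=\theta(v+ue_1).
\]
In terms of $\phi=\iota_{\theta,u}(f-M_{\theta,u})$, equation \eqref{boltz} reads
\begin{equation}\label{moving}
\theta^{1-\gamma}(v_1+u)\phi_x=\cL\phi+\cB(\phi,\phi),\qquad\cL=-\nu+K_+-K_-.
\end{equation}
Here, with $dm=|v-v_*|^\gamma M(v_*)\,d\sigma\,dv_*$,
\begin{gather*}
\nu=\int dm,\qquad K_+\phi=2\int\phi(v')\,dm,\qquad K_-\phi=\int\phi(v_*)\,dm,\\
\cB(\phi,\psi)=\int\phi(v')\psi(v_*')\,dm-\phi K_-\psi.
\end{gather*}
Let $\cH=L^2(\nu M\,dv)$, with norm $\|\cdot\|$, and $\cH'=L^2(\nu^{-1}M\,dv)$, with norm $\|\cdot\|_*$. We use the \emph{bilinear} pairing $(\phi,\psi)=\int\phi\psi M\,dv$. Let $P$ be the $L^2(M\,dv)$-orthogonal projection onto $\ker\cL=\operatorname{span}\{1,v,|v|^2\}$, and $P^\perp=I-P$.

We need the following classical facts \cite{G}, \cite[Chapter 3]{Gl}: $\nu\asymp\jv^\gamma$, $\cL$ is symmetric, $K_\pm$ are compact on $L^2(M\,dv)$, and
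\begin{equation}\label{grad}
-(\cL\phi,\bar\phi)\ge c\|P^\perp\phi\|^2,\qquad|K_+\phi|\le Ce^{|v|^2/4}\|\phi\|,\qquad|K_-\phi|\le C\nu\|\phi\|.
\end{equation}
The Cauchy--Schwarz inequality and the pre-post collisional change of variables show that $\cB:\cH\times\cH\to\cH'$ is bounded. If $\gamma=1$, then $\nu\ge|v|$ by Jensen's inequality.

A function is \emph{axisymmetric} if it is invariant under rotations about the $v_1$-axis. Put
\[
\se=|v|^2-5\ \text{ if }u_0=0,\qquad\se=|v|^2-3u_0v_1\ \text{ if }u_0=\sqrt{5/3},\qquad b=(v_1+u_0)\se.
\]
Then $Pb=0$, and $\se$ spans the kernel of $P(v_1+u_0)P$ on the axisymmetric part of $\ker\cL$.

\subsection{Homogeneous functions}
For $\Re q>0$ define, on $S^2$ with surface measure $d\omega$,
\[
\sK_qY(\omega)=\frac2\pi\int(\omega\cdot\omega')_+^{q+1}Y(\omega')\,d\omega'.
\]
This operator maps $L^2$ to $C^1$, and $\sK_q1=4/(q+2)$. Let $\chi=\chi(|v|)\ge0$ be smooth, zero on $B_1$ and one outside $B_2$. Let $K_+^t$ be the transpose of $K_+$ with respect to Lebesgue measure.

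\begin{lemma}\label{l:asym}
Let $Y\in C^1(S^2)$. For $q\ge1$ and $|v|\ge1$,
\begin{equation}\label{forward}
\nu=|v|^\gamma+O(|v|^{\gamma-1}),\qquad K_+(|v|^qY)=|v|^{q+\gamma}\sK_qY+O(|v|^{q+\gamma-1}).
\end{equation}
If $\gamma=1$ and $\Re q>1$, then for all $v$
\begin{equation}\label{backward}
K_+^t(\chi|v|^{-q-4}Y)=\chi|v|^{-q-3}\sK_qY+O(\jv^{-\Re q-4}).
\end{equation}
The errors are uniform for $q$ in compact sets and $Y$ bounded in $C^1$.
\end{lemma}

\begin{proof}
Write $v'=v_*+((v-v_*)\cdot\omega')\omega'$. Then $|v-v_*|\,d\sigma=\pi^{-1}((v-v_*)\cdot\omega')_+\,d\omega'$. Setting $v_*=0$ in $v'$ and in $|v-v_*|^\gamma$ gives the main terms in \eqref{forward}. At fixed $\sigma$, it moves $v'$ by at most $|v_*|$ and changes $|v-v_*|^\gamma$ by at most $|v|^{\gamma-1}|v_*|$. This proves \eqref{forward}.

For $\gamma=1$, the same parametrization gives Carleman's formula
\[
K_+^t\psi(v)=\frac2\pi\int\frac{M(v_*)}{|v-v_*|}\int_{y\perp(v-v_*)}\psi(v+y)\,dy\,dv_*.
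\]
For $\psi=\chi|v|^{-q-4}Y$ the plane integrals are bounded. So $K_+^t\psi$ is bounded, and for large $|v|$ the region $|v_*|>|v|/2$ is negligible. If $|v_*|\le|v|/2$, the plane is obtained from $v^\perp$ by a rotation through an angle at most $\arcsin(|v_*|/|v|)$, during which $|v+y|\ge(|v|+|y|)/2$. Replacing $v-v_*$ by $v$ thus costs $O(|v_*||v|^{-\Re q-4})$. Finally, for $y\perp v$ write $v+y=|v|\omega'/(\omega\cdot\omega')$, so that $dy=|v|^2(\omega\cdot\omega')^{-3}d\omega'$. This gives the main term.
\end{proof}

\begin{lemma}\label{l:p}
For $|\mu|<1$ there are $p(\mu)\ge2$ and a positive $Y_\mu\in C^1(S^2)$, both real analytic in $\mu$, such that
\[
\sK_{p(\mu)}Y_\mu=(1+\mu\omega_1)Y_\mu,\qquad p(0)=2,\qquad Y_0=1.
\]
The function $p$ is strictly convex, and $p(\mu)\to\infty$ as $\mu\uparrow1$.
\end{lemma}

\begin{proof}
The operator $(1+\mu\omega_1)^{-1}\sK_q$ is compact and self-adjoint on $L^2((1+\mu\omega_1)d\omega)$, and its cube has a strictly positive kernel. Its largest eigenvalue $\varkappa(\mu,q)$ is therefore simple and analytic, with a positive eigenfunction. Differentiating the kernel gives $\partial_q\varkappa<0$. The trial function $1$ gives $\varkappa\ge4/(q+2)$, and clearly $\varkappa\le4/((q+2)(1-|\mu|))$. So $\varkappa(\mu,p(\mu))=1$ defines $p$.

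For fixed $q$, take the trial function $Y=(1+\mu\omega_1)^{-1}1_{\omega_1<-9/10}$. Its Rayleigh quotient is at least $c_q\int Y$, which diverges as $\mu\uparrow1$. Hence $p(\mu)\to\infty$.

Let $\mu$ be the mean of $\mu_0,\mu_1$, let $q$ be the mean of $p(\mu_0),p(\mu_1)$, and let $Y=(Y_{\mu_0}Y_{\mu_1})^{1/2}$. The Cauchy--Schwarz inequality gives $\sK_qY\le(1+\mu\omega_1)Y$, so $p(\mu)\le q$. Thus $p$ is convex. Being analytic and not affine, it is strictly convex.
\end{proof}

\subsection{Pointwise bounds}
The next lemma is a comparison principle in the spirit of \cite{GPV}.

\begin{lemma}\label{l:comp}
There is $C_0$ such that the following holds whenever $0<\eta\le1$, $D(v)\ge\eta\nu(v)$, and $h\in\cH$ is real.
\begin{enumerate}
\item[(i)] If $R^2\ge C_0/\eta$, $h\le0$ on $B_R$, and $Dh\le K_+h$ outside $B_R$, then $h\le0$.
\end{enumerate}
For the next two assertions, suppose that $\|h\|\le a$ and $Dh\le K_+h+a\nu\jv^q$ on $\R^3$.
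\begin{enumerate}
\item[(ii)] If $q\ge C_0/\eta$, then $h\le ae^{Cq}\jv^q$, with $C$ independent of $\eta$ and $q$.
\item[(iii)] If $q>p(\mu)$ and $D\ge|v|^\gamma(1+\mu\omega_1)-C_1|v|^{\gamma-1}$ for $|v|\ge1$, then $h\le Ca\jv^q$, with $C$ locally uniform in $(\eta,C_1,\mu,q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal E=|v|^2+|v_*|^2$. As a function of $\sigma$, $|v'|^2$ is uniformly distributed on a subinterval of $[0,\mathcal E]$ with center $\mathcal E/2$. This gives the Povzner inequality \cite{Bo}: $\int\Phi(|v'|^2)\,d\sigma\le\int_0^1\Phi(t\mathcal E)\,dt$ for convex $\Phi$. For $G=e^{|v|^2/3}$ and $w_q=1+|v|^q$, $q\ge2$, we obtain
\begin{equation}\label{povz}
K_+G\le C|v|^{-2}\nu G,\qquad K_+w_q\le Cq^{-1}\nu w_q\quad\text{if }|v|^2\ge2q.
\end{equation}
In the second bound we used $\mathcal E^{q/2}\le|v|^qe^{|v_*|^2/4}$.

(i) By \eqref{grad}, $\sup(h_+/G)$ is finite. By \eqref{povz} it is at most half of itself, so it is zero.

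(ii) By \eqref{grad}, $h\le Ca\eta^{-1}(e^{|v|^2/4}+\jv^q)$. Thus $h\le ae^{Cq}w_q$ for $|v|^2\le2q$. For $|v|^2\ge2q$ we have $(D-K_+)w_q\ge\eta\nu w_q/2$. Apply (i) to $h-ae^{Cq}w_q$, with $C$ large.

(iii) We have $\sK_qY_\mu<(1+\mu\omega_1)Y_\mu$. By \eqref{forward}, $w=1+|v|^qY_\mu$ satisfies $(D-K_+)w\ge c\nu\jv^q$ for large $|v|$. Apply (i) to $h-Caw$ in the same way.
\end{proof}

\subsection{Holomorphic families}
Given a function $u(\lambda)$, substitute $\phi=\sum_{j\ge1}e^{j\lambda x}\phi_j$ in \eqref{moving} with $\theta=1$, as in the parametrization method \cite{CFL}. This gives the hierarchy
\begin{equation}\label{hier}
\big(j\lambda(v_1+u(\lambda))-\cL\big)\phi_j=S_j:=\sum_{i=1}^{j-1}\cB(\phi_i,\phi_{j-i}).
\end{equation}
Equivalently, $(D_j-K_+)\phi_j=S_j-K_-\phi_j$, where $D_j=\nu+j\lambda(v_1+u(\lambda))$.

\begin{lemma}\label{l:lev}
Let $u$ be holomorphic near $\lambda_0\in\R$ and real for real $\lambda$, with $n\lambda_0^2|u'(\lambda_0)|<\inf\nu$. Let $\phi_1,\dots,\phi_n$ be $\cH$-valued solutions of \eqref{hier}, holomorphic near $\lambda_0$. Then there is $\ell$ such that
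\[
\|\phi_n(\lambda)\|_{L^2(B_R)}\le R^\ell
\]
for all $R\ge2$ and all $\lambda$ in a fixed complex neighborhood of $\lambda_0$.
\end{lemma}

\begin{proof}
Since $\Im(\bar\lambda D_j)=-\nu\Im\lambda+j|\lambda|^2\Im u$, we have $|D_j|\ge c|\Im\lambda|\nu$ on a small closed disc about $\lambda_0$. For nonreal $\lambda$ put $q=C/|\Im\lambda|$. Apply Lemma \ref{l:comp}(ii) successively to $|\phi_1|,\dots,|\phi_n|$, estimating $S_j$ by means of $\langle v'\rangle,\langle v_*'\rangle\le\jv\langle v_*\rangle$. We get $|\phi_j|\le e^{Cq^2}\jv^{jq}$. The continuous subharmonic functions
\[
U_R(\lambda)=\log^+\|\phi_n(\lambda)\|_{L^2(B_R)}/\log R
\]
therefore satisfy $U_R\le C_2|\Im\lambda|^{-2}$, with $C_2$ independent of $R\ge2$.

It remains to use a simple case of Levinson's log-log theorem (see \cite{D}), whose proof we include. Let $d(\lambda)$ be the distance to the boundary of the disc, and let $m=\max d^2U_R$. Average $U_R$ over the disc of radius $d/2$ about a maximum point. There $U_R\le4m/d^2$, and the strip $|\Im\lambda|<d/40$ covers less than one eighth of the area. Hence $m\le m/2+1600C_2$, which bounds $m$ independently of $R$.
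\end{proof}

\section{Application to Boltzmann's equation}\label{s:boltz}

\subsection{Tangent spaces at Maxwellians}
Let $\Mc$ be a $C^1$ center manifold of radius $r$. Let $\rho=|\theta-1|+|u-u_0|$ be small, with $C\rho\le r$. Then $\Mc$ contains $M_{\theta,u}$, all Maxwellians near it, and a path of Maxwellians of length $O(\rho)$ joining it to $\oM$. Let $\cT=(I+\Psi')\Hc$ be the tangent space at $M_{\theta,u}$, and let $L_*=Q'(M_{\theta,u})$. Since $F$ vanishes at this point, \eqref{inv} can be differentiated there, even if $A$ is only closed. We obtain
\begin{equation}\label{tangent}
\ker L_*\subset\cT,\qquad L_*=A\Lambda\ \text{ on }\cT,\qquad\Lambda:=(I+\Psi')\Pi L_*|_\cT.
\end{equation}

\begin{lemma}\label{l:tan}
Let $\gamma=1$. There are $\eta_0,C>0$, independent of $\Mc$, such that for $\rho\le\eta_0$ the eigenvalues of $\Lambda$ have modulus at most $C\sqrt\rho$, and
\begin{equation}\label{absorb}
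g\in\bH,\quad|\mu|\le\eta_0,\quad(L_*-\mu A)g\in A\cT\quad\Longrightarrow\quad g\in\cT.
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\|\Psi'\|\le1$. Then $\Pi L_*(I+\Psi')=J+O(\rho)$, and \eqref{tangent} gives $\Gamma_0\Psi'J-E_0\Psi'=O(\rho)$. Multiplying on the right by $J$ gives $\Psi'J=O(\rho)$, and then $\Psi'=O(\rho)$. By continuity along the path of Maxwellians, this holds without the initial supposition. Thus $\Lambda^2=O(\rho)$.

For \eqref{absorb}, subtract an element of $\cT$ to arrange $g\in\Hh$. Then $(L_*-\mu A)g-A(I+\Psi')z=0$ for some $z\in\Hc$. The map $(g,z)\mapsto Lg-Az$ is bounded below on $\Hh\times\Hc$, as one sees by applying $\Pi$ and $\ph$. So is a small perturbation of it, and $g=0$.
\end{proof}

We shall take $\theta>1$. Then
\begin{equation}\label{hot}
\sup_\xi\oM/M_{\theta,u}=\theta^3\exp\frac{(\theta u-u_0)^2}{2(\theta^2-1)},
\end{equation}
so $\iota_{\theta,u}:\bH\to\cH$ is bounded, and it is strongly continuous in the parameters. Conversely, if $\theta^2<2$, then $\iota_{\theta,u}^{-1}$ maps functions of polynomial growth into $\bH$.

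\subsection{Continuation across the real axis}
Let $\cD=\{\psi\in\cH:v_1\psi\in\cH'\}$ with its graph norm, and let
\[
T(s,u)=v_1+u-s\cL:\cD\to\cH'.
\]
Let $T^\flat$ be the compression of $T$ to the axisymmetric functions with $(\psi,\se)=0$. Part (ii) below is akin to Putnam's theorem on ranges of normal operators \cite{Pu}.

\begin{lemma}\label{l:refl}
Let either $\tilde T=T^\flat$, or $\tilde T=T$ with $\gamma=1$ and $s$ restricted to a given bounded set. There is $\eps_0>0$ such that the following holds for $|u-u_0|\le\eps_0$.
\begin{enumerate}
\item[(i)] If $\Im s\ne0$ and $|\Im u|\le\eps_0|\Im s|$, then $\tilde T$ is invertible, and $\tilde T\psi=g$ implies
\begin{equation}\label{res}
\|\psi\|\le C\|g\|_*+C\|g\|_*/|\Im s|.
\end{equation}
For $T^\flat$, the first term on the right may be replaced by $C\|Pg\|_*$.
\item[(ii)] Let $u(s)$ and $g(s)$ be holomorphic on a disc with real center, with $u$ real for real $s$ and $|u'|\le\eps_0$. Suppose that for real $s$ the equation $\tilde T(s,u(s))\psi=g(s)$ has a solution $\psi(s)$, locally bounded in $\cH$. Then it has a holomorphic solution on the disc, equal to $\psi(s)$ for all but countably many real $s$.
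\end{enumerate}
\end{lemma}

\begin{proof}
(i) For all $s$ under consideration, real or not,
\begin{equation}\label{macro}
\|\psi\|\le C(\|g\|_*+\|P^\perp\psi\|).
\end{equation}
For $T$ this follows from $(v_1+u)P\psi=g-TP^\perp\psi$. For $T^\flat$ it holds with $Pg$ in place of $g$: apply $P$, and use that $P(v_1+u)P$ is invertible on the axisymmetric part of $\ker\cL$ orthogonal to $\se$. Next,
\[
\Im(g,\bar\psi)=(\Im u)(\psi,\bar\psi)-(\Im s)(\cL\psi,\bar\psi).
\]
By \eqref{grad}, $\|P^\perp\psi\|^2\le C\eps_0\|\psi\|^2+C\|g\|_*\|\psi\|/|\Im s|$. With \eqref{macro} this gives \eqref{res}. Multiplication by $v_1+u+s\nu$ is an isomorphism $\cD\to\cH'$ and $K_\pm$ are compact, so $\tilde T$ is Fredholm of index zero. Hence it is invertible.

(ii) Let $\psi,\psi'$ be real unit null vectors of $\tilde T$ at real points $s\ne s'$. By symmetry,
\[
(s-s')(\cL\psi,\psi')=(u(s)-u(s'))(\psi,\psi'),
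\]
so $|(\cL\psi,\psi')|\le C\eps_0$. But $|(\cL\psi,\psi)|\ge c$ by \eqref{macro}, so $\|\psi-\psi'\|\ge c$. As $\cH$ is separable, $\tilde T$ is injective for all but countably many real $s$.

For nonreal $s$ put $\psi(s)=\tilde T^{-1}g(s)$. Then $\tilde T(s,u(s))(\psi(s)-\psi(\Re s))=O(|\Im s|)$ in $\cH'$. By \eqref{res}, $\psi$ is locally bounded in $\cH$, hence in $\cD$, on the whole disc. At a real $s$ where $\tilde T$ is injective, any weak limit point of $\psi(s\pm it)$ as $t\to0$ solves the equation, and so equals $\psi(s)$. The boundary values from above and below thus agree off a countable set. Dominated convergence and Morera's theorem finish the proof.
\end{proof}

\subsection{Hard spheres}
Let $\gamma=1$. We first recall the slow eigenvalue, which at sonic points underlies the work of Caflisch and Nicolaenko \cite{CN}.

\begin{lemma}\label{l:slow}
There are $u(\lambda)=u_0+\kappa\lambda+O(\lambda^2)$, with $\kappa>0$, and an axisymmetric $\phi_1(\lambda)=\se+O(\lambda)\in\cH$ which solve \eqref{hier} for $j=1$. Both are holomorphic near $0$ and real for real $\lambda$. After decreasing $\eta_0$, the operator $\mu(v_1+u(\lambda))-\cL$ is invertible on axisymmetric functions for $0<\lambda<\mu\le\eta_0$.
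\end{lemma}

\begin{proof}
For small $\mu$, the block $T_\perp$ of $\mu(v_1+u)-\cL$ on the range of $P^\perp$ is invertible. On axisymmetric functions, the Schur complement is $\mu$ times the analytic $3\times3$ matrix
\[
P(v_1+u)P-\mu Pv_1T_\perp^{-1}P^\perp v_1P.
\]
At $(\mu,u)=(0,u_0)$ this has the simple eigenvalue $0$, with eigenvector $\se$. To first order the eigenvalue is $u-u_0-\kappa\mu$, where $\kappa=-(b,\cL^{-1}b)/(\se,\se)>0$. The implicit function theorem gives $u(\cdot)$, and the null vector gives $\phi_1$. The matrix is invertible unless $u=u(\mu)$, and $u(\cdot)$ is one-to-one.
\end{proof}

\begin{remark}
The lemma applies also when $u_0=0$. Maxwellians with small nonzero mass flux then have a nonzero eigenvalue along the center manifold. The statement in \cite{PZ} that no nonconstant solution tends to an equilibrium in the linearly degenerate case therefore does not hold for nonzero mass flux. We do not use that statement.
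\end{remark}

Put $I_n=(\frac1{2n},\frac2n)$. We say that \eqref{hier} is \emph{solvable to order $n$} if, with $u$ and $\phi_1$ from Lemma \ref{l:slow}, it has $\cH$-valued solutions $\phi_2,\dots,\phi_n$ that are holomorphic near $I_n$ and real on $I_n$.

\begin{proposition}\label{p:solv}
There is $C_*$ such that, for large $n$, the existence of a $C^n$ center manifold of radius $C_*/n$ implies that \eqref{hier} is solvable to order $n$.
\end{proposition}

\begin{proof}
For $\lambda\in I_n$ take $\theta=1+1/n$ and $u=u(\lambda)$, and write $M_*=M_{\theta,u}$, $\iota=\iota_{\theta,u}$. Then $\rho=O(1/n)$, so \eqref{tangent} and Lemma \ref{l:tan} apply if $C_*$ is large. Define the $C^n$ map
\[
\Delta(h)=\Psi(\Pc(h-\oM))-(I-\Pc)(h-\oM)\in\Hh.
\]
Then $h+\Delta(h)\in\Mc$. The derivative $\Delta'(M_*)$ vanishes on $\cT$ and equals $-I$ on $\Hh$.

We construct $\phi_j$ by induction, in such a way that $g_j=\iota^{-1}\phi_j$ is a continuous $\bH$-valued function on $I_n$ and
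\begin{equation}\label{jet}
\Delta(h_j(t))=o(t^j)\quad\text{as }t\to0,\qquad h_j(t):=M_*+\sum_{i=1}^jt^ig_i.
\end{equation}
Let $1\le j\le n$, and suppose this has been done up to $j-1$. By Taylor's formula, $\Delta(h_{j-1}(t))=t^jd+o(t^j)$, with $d\in\Hh$ continuous in $\lambda$. The $C^n$ curve $f=h_{j-1}+\Delta(h_{j-1})$ lies in $\Mc$. By \eqref{moving} and \eqref{hier},
\[
Q(f)-\lambda tA\partial_tf=t^j\big((L_*-j\lambda A)d+\hat S_j\big)+o(t^j),\qquad\hat S_j:=\langle\xi\rangle^{-1}\iota^{-1}S_j\in\bH.
\]
By \eqref{inv}, the left side is fixed by $A(I+\Psi')\Pi$, with $\Psi'$ evaluated along the curve. Dividing by $t^j$ and letting $t\to0$, we get
\begin{equation}\label{step}
(L_*-j\lambda A)d+\hat S_j=Ay
\end{equation}
for some $y\in\cT$ that is continuous in $\lambda$. There are two cases.

Suppose $j\le\eta_0n/2$, so that $j\lambda\le\eta_0$. Lemma \ref{l:slow} gives a holomorphic axisymmetric solution $\phi_j$, since the earlier ones are axisymmetric. By Lemma \ref{l:comp}(ii) it has polynomial growth, locally uniformly in $\lambda$. Hence $g_j\in\bH$, continuously in $\lambda$. Now \eqref{step} reads $(L_*-j\lambda A)(d-g_j)=Ay$, so $g_j-d\in\cT$ by \eqref{absorb}.

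Suppose $j>\eta_0n/2$, so that $\eta_0/4\le j\lambda\le2$. For large $n$, $j\lambda$ is not an eigenvalue of $\Lambda$. Put $g_j=d-(\Lambda-j\lambda)^{-1}y$. Again $g_j-d\in\cT$, and by \eqref{step}, $\phi_j=\iota g_j$ is a continuous solution of \eqref{hier} on $I_n$. With $s=1/(j\lambda)$, that equation is $T(s,u)\phi_j=sS_j$, where $|s|\le4/\eta_0$ and $|du/ds|\le Cj\lambda^2\le C/n$. By Lemma \ref{l:refl}(ii), $\phi_j$ extends holomorphically.

In both cases $\Delta'(M_*)g_j=-d$, which gives \eqref{jet}.
\end{proof}

\begin{proposition}\label{p:unsolv}
For large $n$, \eqref{hier} is not solvable to order $n$.
\end{proposition}

\begin{proof}
Suppose it is. Constants may depend on $n$, except in the treatment of $\phi_1$ in Step 2.

{\bf Step 1. Upper bounds.} The function $p(n\lambda)-np(\lambda)$ is negative at $1/(2n)$ and tends to $+\infty$ as $\lambda\uparrow1/n$. Let $\lambda_n$ be its largest zero between these points. (This threshold is analogous to the moment condition of Kahane and Peyri\`ere \cite{KP} for multiplicative cascades.) By strict convexity,
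\begin{equation}\label{order}
\frac{p(j\lambda)}j<\frac{p(n\lambda)}n\qquad\text{for }1\le j<n,\quad\lambda_n\le\lambda<1/n,
\end{equation}
except that equality holds for $j=1$, $\lambda=\lambda_n$.

Fix $\lambda^*\in[\lambda_n,1/n)$. Since $\nu\ge|v|$ and $u(\lambda^*)>0$, we have $D_j\ge(1-j\lambda^*)\nu$ at $\lambda^*$. For complex $\lambda$ near $\lambda^*$, Lemma \ref{l:comp}(iii) therefore applies to $|\phi_j|$, with $D=\Re D_j$ and $\mu=j\Re\lambda$. By induction, for each $m\le n$,
\begin{equation}\label{upper}
q>\max_{j\le m}\frac{p(j\lambda^*)}j\quad\Longrightarrow\quad|\phi_j|\le C\jv^{jq}\quad\text{for }j\le m\text{ and }\lambda\text{ near }\lambda^*.
\end{equation}

{\bf Step 2. Lower bounds.} We claim that, uniformly for real $\lambda$ near $\lambda_n$,
\begin{equation}\label{lower}
\phi_j\ge c|v|^{jp(\lambda)}-C\quad(1\le j<n),\qquad S_j\ge c|v|^{jp(\lambda)+1}-C\quad(2\le j\le n).
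\end{equation}
Choose $C_1$ with $\frac12(|v|^2+|v|^{3/2})-C_1\le\se-1$, and put $h=\frac12(|v|^{p(\lambda)}Y_\lambda+|v|^{3/2})-C_1-\phi_1$. Since $\sK_{3/2}1=8/7$, \eqref{forward} gives
\[
(D_1-K_+)h=\tfrac12\big(\lambda\omega_1-\tfrac17\big)|v|^{5/2}+O(|v|^{p(\lambda)})\le0\qquad\text{for }|v|>R,
\]
with $R$ independent of small $\lambda$. By \eqref{grad}, $\phi_1=(K_+-K_-)\phi_1/D_1$ tends to $\se$ uniformly on $B_R$ as $\lambda\to0$. So for large $n$ we have $h\le0$ on $B_R$, and Lemma \ref{l:comp}(i) gives $h\le0$. This is the claim for $\phi_1$.

Let $j\ge2$, and assume the claim for $\phi_i$, $i<j$. Use \eqref{upper} at $\lambda_n$, with $q>p(\lambda_n)$ chosen so that $(n-1)q<np(\lambda_n)$. Multiplying the lower bounds for $\phi_i(v')+C$ and $\phi_{j-i}(v_*')+C$, we find
\[
\cB(\phi_i,\phi_{j-i})\ge c\int|v'|^{ip(\lambda)}|v_*'|^{(j-i)p(\lambda)}dm-C\jv^{(j-1)q+1}\ge c|v|^{jp(\lambda)+1}-C.
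\]
This is the claim for $S_j$. If $j<n$, then by \eqref{order} we can choose $q'$ with $p(j\lambda_n)<q'<jp(\lambda_n)$. Since $(D_j-K_+)(-\phi_j)\le C\nu$, Lemma \ref{l:comp}(iii) gives $\phi_j\ge-C\jv^{q'}$. Hence $D_j\phi_j\ge S_j-C\jv^{q'+1}$. As $c\jv\le D_j\le C\jv$, the claim for $\phi_j$ follows.

{\bf Step 3. A solvability condition.} Let $\psi_\lambda=\chi|v|^{-p(n\lambda)-4}Y_{n\lambda}$. By Lemmas \ref{l:asym} and \ref{l:p},
\[
\varrho_\lambda:=(D_n-K_+^t)\psi_\lambda=O\big(\jv^{-\Re p(n\lambda)-4}\big),
\]
locally uniformly for complex $\lambda$ near $[\lambda_n,1/n)$. Define
\[
\cR(\lambda)=\int\psi_\lambda S_n\,dv-\int\big(\psi_\lambda K_-\phi_n+\varrho_\lambda\phi_n\big)\,dv.
\]
By \eqref{order} and \eqref{upper} with $m=n$, we have $|\phi_n|\le C\jv^{p(n\lambda^*)+1/2}$ near each $\lambda^*\in[\lambda_n,1/n)$. So the second integral converges uniformly and is bounded near $\lambda^*$. If $\lambda^*>\lambda_n$, then \eqref{upper} with $m=n-1$ gives $|S_n|\le C\jv^{nq+1}$ with $nq<p(n\lambda^*)$, so the first integral converges uniformly too. The integrals over balls are holomorphic in $\lambda$. Hence $\cR$ is real analytic on $(\lambda_n,1/n)$.

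Lemma \ref{l:lev} applies at $\lambda_0=1/n$ and gives an exponent $\ell$. For $\lambda$ slightly below $1/n$ we have $p(n\lambda)>\ell$, so $\int\jv^{-p(n\lambda)-3}|\phi_n|\,dv<\infty$. By \eqref{backward}, Fubini's theorem then applies, and
\[
\int\varrho_\lambda\phi_n\,dv=\int\psi_\lambda(D_n-K_+)\phi_n\,dv=\int\psi_\lambda(S_n-K_-\phi_n)\,dv.
\]
Thus $\cR$ vanishes on an interval, and therefore on all of $(\lambda_n,1/n)$. But \eqref{lower} gives
\[
\cR(\lambda)\ge c\int_2^\infty t^{np(\lambda)-p(n\lambda)-1}\,dt-C\longrightarrow+\infty\qquad\text{as }\lambda\downarrow\lambda_n,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hard} and Corollary \ref{c:main}]
The theorem follows from Propositions \ref{p:solv} and \ref{p:unsolv}. Together with Theorem \ref{t:exist}, it gives the characteristic case of the corollary. In the noncharacteristic case $\Hc=\bU$, and the nearby Maxwellians form an analytic graph over a neighborhood of $0$ in $\Hc$. The manifold of Theorem \ref{t:exist} contains this graph, and so coincides with it locally.
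\end{proof}

\subsection{Kernels with $\gamma<1$}

\begin{proof}[Proof of Theorem \ref{t:soft}]
Suppose that a $C^1$ center manifold exists. Fix $\eps>0$ much smaller than the constant $\eps_0$ of Lemma \ref{l:refl} for $T^\flat$. In Steps 1 and 2, constants do not depend on $\eps$, and primes label a second set of data.

{\bf Step 1. Real eigenvalues.} Let $|u-u_0|\le\theta-1\le\eps$. Transport $\cT$ and $\theta^{1-\gamma}\Lambda$ by $\iota_{\theta,u}$, and call the results $\cT$ and $\Lambda$ again. By \eqref{tangent},
\[
\ker\cL\subset\cT,\qquad\cL=(v_1+u)\Lambda\ \text{ on }\cT.
\]
So $\Lambda$ vanishes on $\ker\cL$ and acts on $\cT/\ker\cL$. It is symmetric there for the inner product $-(\cL\cdot,\cdot)$, because $(\cL\Lambda g,g')=(\Lambda g,(v_1+u)\Lambda g')$. If $g$ represents an eigenvector, with eigenvalue $\lambda$ and $Pg=0$, then $\phi=\Lambda g$ satisfies
\begin{equation}\label{pair}
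(v_1+u)\phi=\cL g,\qquad\cL\phi=\lambda\cL g.
\end{equation}

As $\theta\downarrow1$, the maps $\iota_{\theta,u}$ converge strongly to $\iota_{1,u_0}$ by \eqref{hot}, and $\Psi'\to0$. Hence $(\cT,\Lambda)$ converges to the image of $(\Hc,J)$. In the limit, the axisymmetric part of $\cT/\ker\cL$ is spanned by $g_0=\cL^{-1}b$, and $\Lambda g_0=\se$. Some member $g$ of an orthonormal eigenbasis has $|(\cL g,g_0)|\ge c$. Average $g$ and $\phi$ over rotations about the $v_1$-axis, which preserves \eqref{pair}, and normalize. For a fixed $\theta$ close to $1$ and every $u$ as above, we obtain an axisymmetric solution of \eqref{pair} with
\[
\phi=\se+\psi,\qquad(\psi,\se)=0,\qquad\|\psi\|+\|g-g_0\|\le\eps.
\]
Any two such solutions satisfy $(u-u')(\phi,\phi')=-(\lambda-\lambda')(\cL g,g')$. One of them is $(u,\lambda,\phi,g)=(u_0,0,\se,g_0)$. So $\lambda$ is a continuous, strictly increasing function of $u$ that vanishes at $u_0$. Taking $s=1/\lambda$, we conclude that for every real $s$ of large modulus there is a solution of
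\begin{equation}\label{eig}
T(s,u)(\se+\psi)=0,\qquad(\psi,\se)=0,\qquad|u-u_0|+\|\psi\|\le C\eps,\qquad\psi\text{ axisymmetric}.
\end{equation}

{\bf Step 2. Analytic continuation.} For $(s,u)$ as in Lemma \ref{l:refl}(i), put $\psi=-(T^\flat)^{-1}b$ and $\phi=\se+\psi$. Then $\|\psi\|\le C/|\Im s|$ and $T\phi=\Theta\se/(\se,\se)$, where
\[
\Theta(s,u)=(u-u_0)(\se,\se)+(\psi,b)
\]
is holomorphic. By symmetry of $T$,
\begin{equation}\label{Theta}
\Theta-\Theta'=(u-u')(\phi,\phi')-(s-s')(\cL\psi,\psi').
\end{equation}
Here either set of data may also be a real solution of \eqref{eig}, with $\Theta=0$.

We show that \eqref{eig} is solvable for all complex $s$ of large modulus. If $|\Im s|\ge1/\eps$, then $\|\psi\|\le C\eps$, and Rouch\'e's theorem on $|u-u_0|\le\eps_0/2$ gives a zero of $\Theta$. If $0<|\Im s|<1/\eps$, let $(u',\psi')$ be the real solution at $s'=\Re s$, and consider the disc $|u-u'|\le\frac12\eps_0\min(1,|\Im s|)$. There
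\[
T^\flat(s,u)(\psi-\psi')=(s-s')\cL\psi'-(u-u')\psi'.
\]
Since $P\cL=0$, the refined form of \eqref{res} gives $\|\psi\|\le C\eps$. By \eqref{Theta},
\[
\Theta=(u-u')\big((\se,\se)+O(\eps^2)\big)+O\big(\eps\min(1,|\Im s|)\big),
\]
and Rouch\'e's theorem again gives a zero. In both cases $\Theta=0$ forces $|u-u_0|\le C\eps$.

By \eqref{Theta}, the value $u=u(s)$ in \eqref{eig} is unique and Lipschitz in $s$, with constant $C\eps^2$. It is holomorphic off the real axis, since $\partial_u\Theta=(\phi,\phi)\ne0$. Being continuous, it is holomorphic for all large $|s|$. By Lemma \ref{l:refl}(ii), so is $\psi(s)$, after a change on a countable set. Both are bounded, so they are holomorphic in $\lambda=1/s$ at $\lambda=0$. Letting $s\to i\infty$ gives the values $u_0$ and $0$ there.

{\bf Step 3. Growth of the Taylor coefficients.} Write $\se+\psi=\sum\lambda^m\varphi_m$ and $u=\sum\lambda^mu_m$. The coefficients are real, $\varphi_0=\se$, and
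\begin{equation}\label{rec}
\cL\varphi_m=v_1\varphi_{m-1}+\sum_{i<m}u_{m-1-i}\varphi_i.
\end{equation}
Lemma \ref{l:lev} with $n=1$ and $\lambda_0=0$, together with Cauchy's estimates, gives
\begin{equation}\label{unif}
\|\varphi_m\|_{L^2(B_R)}\le C_mR^\ell,\qquad\text{with $\ell$ independent of $m$.}
\end{equation}
Put $q_m=2+m(1-\gamma)$ and $\beta=(1-\gamma)/2$. Define $H_m\in C^1(S^2)$ by $H_0=1$ and $(\sK_{q_m}-1)H_m=\omega_1H_{m-1}$. This is possible because $\sK_{q_m}$ has norm $4/(q_m+2)<1$ on $C(S^2)$ for $m\ge1$. No $H_m$ is identically zero. We claim that
\[
\varphi_m=|v|^{q_m}H_m+O(\jv^{q_m-\beta}).
\]
This holds for $m=0$. If it holds below $m$, then \eqref{rec} and \eqref{forward} give $\cL(\varphi_m-|v|^{q_m}H_m)=O(\nu\jv^{q_m-\beta})$. Since $q_m-\beta>2=p(0)$, Lemma \ref{l:comp}(iii) with $D=\nu$ and $\mu=0$ proves the claim. As $q_m\to\infty$, it contradicts \eqref{unif}.
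\end{proof}

\appendix
\section{Smoothness of substitution operators}

\begin{lemma}\label{l:app}
Under \eqref{contr}, the solution of \eqref{fix} is a $C^{k+1}$ map from $\Hc$ to $X_2$.
\end{lemma}

\begin{proof}
We allow functions in $X_p$ to take values in spaces of multilinear maps. For $0\le s\le k+1$, let $Z_s$ be the intersection of the spaces $X_p$ with $2\le p<p_*/s$; convergence in $Z_s$ means convergence in each of them. By H\"older's inequality, pointwise products are continuous from $Z_s\times Z_t$ to $Z_{s+t}$.

For $j+s\le k+1$ define classes $\cC(j,s)$ as follows. The class $\cC(0,s)$ consists of the continuous maps $\Hc\to Z_s$. Such a map is in $\cC(j,s)$ if its first partial derivatives exist in $Z_{s+1}$ and belong to $\cC(j-1,s+1)$. By Leibniz' rule,
\begin{equation}\label{prod}
\cC(j,s)\cdot\cC(j,t)\subset\cC(j,s+t).
\end{equation}
Below, $U_h$ is the translate of $U$ by $h$ along a basis vector $z_0$ of $\Hc$, and $\partial$ is the corresponding derivative.

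{\bf Claim 1.} \emph{If $G$ has bounded continuous derivatives of orders $0,\dots,j$ and $U\in\cC(j,0)$, then $G(U)\in\cC(j,0)$.}

The measure $e^{-2\alpha|x|}dx$ is finite, so bounded convergence in measure implies convergence in $Z_0$. This settles $j=0$. For $j\ge1$ we have $G(U_h)-G(U)=\tilde a_h(U_h-U)$, where
\[
\tilde a_h=\int_0^1G'(U+t(U_h-U))\,dt\longrightarrow G'(U)\quad\text{in }Z_0.
\]
So $\partial G(U)=G'(U)\partial U$ in $Z_1$. Induction and \eqref{prod} finish the proof.

{\bf Claim 2.} \emph{Let $a\in\cC(j,0)$ take values in the operators $\bH\to\bV$ of norm at most $\sup\|N_\eps'\|$. If $g\in\cC(j,s)$ with $s\ge1$, then $U=(I-\cK a)^{-1}g\in\cC(j,s)$.}

By \eqref{contr}, $(I-\cK a_h)^{-1}$ has norm at most $2$ on $X_p$ for $2\le p\le p_*$. It converges strongly as $h\to0$, because multiplication by $a_h$ does. The identity
\[
U_h-U=(I-\cK a_h)^{-1}\big(g_h-g+\cK(a_h-a)U\big)
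\]
shows that $U$ is continuous in $Z_s$. For $j\ge1$ it gives $\partial U=(I-\cK a)^{-1}(\partial g+\cK(\partial a)U)$ in $Z_{s+1}$. The last bracket lies in $\cC(j-1,s+1)$ by \eqref{prod}, and the claim follows by induction.

Now $W$ is continuous into $X_2$, hence in measure. So $N_\eps(W)\in\cC(0,0)$, and $W\in\cC(0,0)$ by \eqref{fix} and \eqref{Kp}. Define $\tilde a_h$ as in Claim 1, with $G=N_\eps$ and $U=W$. Then $(W_h-W)/h=(I-\cK\tilde a_h)^{-1}e^{xJ}z_0$, and therefore
\[
\partial W=(I-\cK N_\eps'(W))^{-1}e^{xJ}z_0\quad\text{in }Z_1.
\]
If $W\in\cC(j,0)$ with $j\le k$, the two claims give $\partial W\in\cC(j,1)$, that is, $W\in\cC(j+1,0)$. Thus $W\in\cC(k+1,0)$. Since $p_*/(k+1)>2$, all partial derivatives of order at most $k+1$ exist and are continuous in $X_2$.
\end{proof}

\end{document}
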